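\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, enumerate}
\usepackage{hyperref}
\allowdisplaybreaks

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\def\Int{\mathop\mathrm{Int}}

\begin{document}

\title{Period-doubling cascades and wandering domains for Lozi maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Lozi family contains complete period-doubling cascades. Near a parameter pair for which the stable and unstable manifolds of the fixed point $X$ share a segment, we construct infinitely many dissipative Lozi maps that are infinitely renormalizable. Each of them has a periodic trapping parallelogram on which the return map has zero topological entropy, one periodic orbit of every period $2^k$, an attractor that factors onto the adding machine, and a wandering domain. In the parameter space, each of these maps is the limit of a cascade along a parabola, and near it the boundary of the zero entropy locus of the return map is not piecewise algebraic.
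\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In 1978, R.\ Lozi \cite{Lo} replaced the quadratic term of the H\'enon map by an absolute value and obtained the homeomorphisms
\begin{equation*}
L_{a,b}\colon\mathbb{R}^2\rightarrow\mathbb{R}^2,\quad L_{a,b}(x,y)=(1+y-a|x|,\ bx).
\end{equation*}
These maps have strange attractors for an open set of parameters \cite{Mi}, and they have long served as a model for H\'enon maps.

The two families are thought to differ in the way chaos appears. Strongly dissipative H\'enon maps reach positive topological entropy $h_{top}$ through an infinite cascade of period doublings, and the maps at the transition are infinitely renormalizable \cite{GST, CLM, CPT}. Studies of the Lozi family report that this route is absent \cite{ARG, BCOR}. The one-dimensional theory points the same way: by a theorem of Martens and Tresser \cite{MT}, a piecewise affine interval map with no zero slope is never infinitely renormalizable. One therefore expects the onset of chaos for Lozi maps to be governed by finitely many iterates. In particular, Yildiz \cite{Yi} expected a piecewise algebraic boundary for the zero entropy region that he observed numerically. The boundary curves computed by Misiurewicz and \v{S}timac \cite{MS} and by Kilassa Kvaternik \cite{KK1} are indeed algebraic.

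We show that the period-doubling route does occur in the Lozi family.

\begin{theorem}\label{thm:main}
There are infinitely many pairs $(a_*,b_*)\in(1.099,1.1)\times(0.974,0.976)$ for which there exist $m\in\mathbb{N}$ and closed parallelograms $\mathcal{D}_0\supset\mathcal{D}_1\supset\cdots$ such that $L=L_{a_*,b_*}$ and $F=L^m|_{\mathcal{D}_0}$ have the following properties.
\begin{enumerate}
\item For every $k$, the sets $L^j(\mathcal{D}_k)$, $0\leqslant j<2^km$, are pairwise disjoint, and $L^{2^km}(\mathcal{D}_k)\subset\Int\mathcal{D}_k$. Consequently, the restriction of $F$ to
\begin{equation*}
\mathcal{K}=\bigcap_{k\geqslant0}\ \bigcup_{0\leqslant j<2^k}F^j(\mathcal{D}_k)
\end{equation*}
factors onto the dyadic adding machine.
\item The map $F$ has exactly one periodic orbit of each period $2^k$, $k\geqslant0$, and no others. These orbits are saddles, every forward orbit of $F$ converges to one of them or to $\mathcal{K}$, and $h_{top}(F)=0$.
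\item There is a wandering domain: a nonempty open convex set $\mathcal{W}\subset\mathcal{D}_0$ whose images under the iterates of $L$ are pairwise disjoint, and all of whose points converge to $\mathcal{K}$ under $F$. All forward iterates of $L$ are affine on $\mathcal{W}$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:param}
The pairs $(a_*,b_*)$ in Theorem \ref{thm:main} can be chosen so that the following also holds.
\begin{enumerate}
\item There are numbers $c_0<c_1<\cdots<1$ with $1-c_k\leqslant e^{-2^k}$, and periodic orbits $O_c$ of $L_{ca_*,\,c^2b_*}$ that depend continuously on $c\in[c_0,1)$ in the Hausdorff metric, such that $O_c$ is a sink of period $2^{k+1}m$ for $c_k<c<c_{k+1}$.
\item Let $\mathcal{Z}$ be the set of pairs $(a,b)$ near $(a_*,b_*)$ for which $h_{top}(L_{a,b}^m|_{\mathcal{D}_0})=0$. There is no neighborhood of $(a_*,b_*)$ in which $\partial\mathcal{Z}$ is contained in a finite union of algebraic curves.
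\end{enumerate}
\end{theorem}

Thus the theorem of Martens and Tresser does not extend to planar homeomorphisms, even to those with two affine pieces. The wandering domain also separates these maps from their smooth counterparts: Ou \cite{Ou} proved that strongly dissipative H\'enon maps at the accumulation of period doubling have no wandering domains. Our domain returns to a tangency at increasing intervals, as in the smooth examples of Colli and Vargas \cite{CV}.

We stress that Theorem \ref{thm:param}(2) concerns the entropy inside a periodic window. We make no claim about the entropy of these Lozi maps on the whole plane, so the description of the global zero entropy locus \cite{Yi, MS, KK2} remains open. For maps with three affine pieces, the same conclusion does hold for the global locus; see Remark \ref{rem:three}.

The starting point of the proof is a numerical observation in \cite{KK1}: for $a\approx1.09904$ and $b\approx0.97501$, the stable and unstable manifolds of the fixed point $X$ intersect along a segment. We rescale the return map near this segment, as one does at a smooth homoclinic tangency \cite{PT}. Simpson \cite{Si} found sequences of sinks by unfolding related connections of piecewise linear maps; see also \cite{SA}, and \cite{GS} for a renormalization of maps with two pieces. In our case, the return map is close to an interval map with a flat middle branch. Such trapezoidal interval maps are known to have very fast cascades \cite{BS}, but a homeomorphism cannot have a flat branch. We imitate one by using the second parameter to control an angle at every level of renormalization.

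The main difficulty is that this requires strong dissipation. If $M$ is the slope of the outer branches, our argument needs a Jacobian smaller than $M^{-5}$, whereas the return map has Jacobian about $M^{-0.049}$. Period doubling does not change this exponent. We raise it by two renormalizations with no one-dimensional analogue, in which orbits rotate around a focus of the middle branch.

The paper has three further sections. Section \ref{sec:prelim} fixes the notation and introduces trapezoid maps. In Section \ref{sec:renorm}, we find these maps in the Lozi family, renormalize them, and prove Theorem \ref{thm:main}. Section \ref{sec:param} contains the proof of Theorem \ref{thm:param}. The only numerical input, nine steps of two recurrences, is given in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lozi maps}

We use parameters $\lambda>1$ and $0<t<1$, and put
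\begin{equation*}
\rho=\lambda t,\quad \mu=t/\lambda,\quad a=\rho-\mu,\quad b=\rho\mu=t^2.
\end{equation*}
For fixed $\lambda$, the pair $(a,b)$ moves along a parabola. We write $L=L_{a,b}$, and $L_\pm(x,y)=(1+y\mp ax,\,bx)$ for the two affine branches of $L$.

The fixed point $X$ of $L_+$ has first coordinate $X_x=1/((1+\rho)(1-\mu))$. Its eigenvalues are $-\rho$ and $\mu$, with eigenvectors $e_u=(1,-\mu)$ and $e_s=(1,\rho)$. We define coordinates $(\xi,\zeta)$ by $z=X+\xi e_u+\zeta e_s$. The line $\zeta=0$ meets the $y$-axis at the point $Z^{-1}=X-X_xe_u$, whose image is $Z=(1/(1-\mu),0)$.

\subsection{Notation}

\begin{itemize}
\item For $x\in\mathbb{R}$, we put $x^+=\max(x,0)$ and $x^-=\max(-x,0)$.
\item Subscripts $x$ and $y$ denote the coordinates of a point or a map.
\item $DG$ is the linear part of an affine map or function $G$.
\item For positive quantities, $P\asymp Q$ means that $P=O(Q)$ and $Q=O(P)$.
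\item In statements about the trapezoid maps defined below, we fix a bound for $M/N$ and $N/M$. Implied constants, and the meaning of ``small'', depend only on this bound and on the integer $q$ of Subsection \ref{subsec:ren}.
\end{itemize}

\subsection{Trapezoid maps}

\begin{df}
Let $J,M,N>0$ and $\eta,\tau,\kappa\in\mathbb{R}$. Put
\begin{equation*}
A(x,y)=(\tau x+y-\eta,\,-Jx),\qquad \ell(x,y)=x-\kappa y-1.
\end{equation*}
The \emph{trapezoid map} with these data is $F(z)=A\bigl(z+x^-(0,M)+\ell^+N(\kappa,1)\bigr)$, that is,
\begin{equation}\label{eq:F}
F_x=\tau x+y-\eta+Mx^-+N(1+\tau\kappa)\ell^+,\qquad F_y=-J(x+\kappa N\ell^+).
\end{equation}
We write $r=\sqrt J$ and $\Lambda=M-\tau$. The \emph{domain} of $F$ is
\begin{equation*}
\mathcal{R}=\Bigl\{|y|\leqslant2J(1+|\kappa|),\ \ F_x\leqslant1+\tfrac1{2N}\Bigr\}.
\end{equation*}
The map $F$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
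|\eta|\leqslant5/M,\qquad -5/M\leqslant\tau\leqslant5/M+2r.
\end{equation}
\end{df}

Suppose that $F$ is admissible and $\delta_0=(1+|\kappa|)(r+1/M)$ is small. Then (\ref{eq:F}) shows that on $\mathcal{R}$,
\begin{equation}\label{eq:basic}
Mx^-\leqslant1+O(\delta_0),\quad N\ell^+\leqslant1+O(\delta_0),\quad |F_y|<2J(1+|\kappa|).
\end{equation}
The lines $x=0$ and $\ell=0$ cut $\mathcal{R}$ into three closed \emph{pieces}: left, middle and right. On the middle piece $F=A$, and on the left piece $F$ equals
\begin{equation*}
B(x,y)=(-\Lambda x+y-\eta,\,-Jx).
\end{equation*}

We call $F$ a \emph{return map of period $m$} of $L$ if, in suitable affine coordinates, $L^m=F$ on $\mathcal{R}$, the maps $L,\ldots,L^m$ are affine on each piece, and $L^j(\mathcal{R})\cap\mathcal{R}=\emptyset$ for $0<j<m$. The coordinates will always come from the next lemma.

\begin{lem}[Normal form]\label{lem:normal}
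Let $G$ be an affine map with determinant $J>0$ and trace $\tau$. Let $f,g$ be nonconstant affine functions and $u_f,u_g$ vectors with $Df(u_f)=Dg(u_g)=0$. Assume that the line $U=G(\{f=0\})$ crosses $\{f=0\}$ at $E_0$ and $\{g=0\}$ at $E_1$, and that the numbers
\begin{gather*}
\phi=-f(E_1),\qquad \psi=-g(E_0),\\
M=-Df(DGu_f),\qquad N=\frac{\psi}{\phi}\bigl(\tau Df(u_g)-Df(DGu_g)\bigr)
\end{gather*}
are positive. Then, in the coordinates $z=E_0+x(E_1-E_0)+y\phi u_f/M$, the map $z\mapsto G(z+f^+u_f+g^+u_g)$ is the trapezoid map with data $J,M,N,\tau$ and
\begin{equation*}
\eta=\frac{f(GE_0)}{\phi},\qquad \kappa=-\frac{\phi\,Dg(u_f)}{\psi M}.
\end{equation*}
\end{lem}

\begin{proof}
In these coordinates, $f=-\phi x$ and $g=\psi\ell$. The vector $DG(0,1)$ is parallel to $U$ and $Df$ takes the value $-\phi$ on it, so it equals $(1,0)$. As $G$ maps $\{x=0\}$ onto $\{y=0\}$, we get $G=A$. Next, $f^+u_f=x^-(0,M)$. Finally, $\psi u_g$ is a multiple of $(\kappa,1)$, and the identity $Dy=Dx\circ DG-\tau Dx$ shows that its second coordinate is $N$.
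\end{proof}

To select parameters, we use a variant of Holszty\'nski's notion of a universal map \cite{Ho}.

\begin{df}
A continuous family of admissible trapezoid maps over a compact set $\Pi$ is \emph{full} if for all continuous functions $\hat\eta,\hat\tau\colon\Pi\to\mathbb{R}$ satisfying the inequalities (\ref{eq:adm}), there is a parameter at which $\eta=\hat\eta$ and $\tau=\hat\tau$.
\end{df}

We will repeatedly extend continuous functions from closed subsets while keeping two-sided continuous bounds. This is possible by Tietze's theorem and truncation.

\section{Infinitely renormalizable Lozi maps}\label{sec:renorm}

\subsection{The return map near a homoclinic segment}

Consider the rectangle
\begin{equation*}
\mathcal{B}=[\lambda_-,\lambda_+]\times[t_-,t_+]=[1.7009433,\,1.7009434]\times[0.98741,\,0.98744],
\end{equation*}
the signs $(\epsilon_0,\ldots,\epsilon_9)=(+,+,-,+,-,+,-,-,-,+)$, and the affine maps $T_j=L_{\epsilon_{j-1}}\circ\cdots\circ L_{\epsilon_0}$. The first coordinate of $T_j(Z^{-1}+he_u)$ is $x_j+ht^jv_j$, where
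\begin{equation}\label{eq:rec}
\begin{aligned}
x_0&=0,& x_1&=1/(1-\mu),& x_{j+1}&=1-a\epsilon_jx_j+bx_{j-1},\\
v_0&=1,& v_1&=-\lambda,& v_{j+1}&=-(\lambda-\lambda^{-1})\epsilon_jv_j+v_{j-1}.
\end{aligned}
\end{equation}
Put $\Phi=v_9-v_8/\lambda$ and $\Theta=x_9-\mu x_8-1/(1+\rho)$. The following facts are verified in Appendix \ref{app}.

\begin{lem}\label{lem:num}\mbox{}
\begin{enumerate}
\item We have $\Phi(\lambda_-)>0>\Phi(\lambda_+)$. On $\mathcal{B}$, we have $\Theta(\lambda,t_-)>0>\Theta(\lambda,t_+)$ and $\partial_t\Theta<0$.
\item On $\mathcal{B}$, we have $v_9<0$ and $h_1:=-x_9/(t^9v_9)\in(0,0.1)$. Moreover, $\epsilon_j(x_j+ht^jv_j)>0$ for $1\leqslant j\leqslant8$ and $0\leqslant h\leqslant h_1$. For $j=1,3$, this quantity exceeds $1$.
\item On $\mathcal{B}$, we have $0.0487<-\log b/\log\rho<0.0489$.
\end{enumerate}
\end{lem}

Let $H=Z^{-1}+h_1e_u$, and let $I$ be the segment $\overline{Z^{-1}H}$. When $\Phi=\Theta=0$, the segment $L^9(I)$ lies on both invariant manifolds of $X$. This is the intersection observed in \cite{KK1}.

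\begin{lem}\label{lem:first}
For every large even $n$, there is a compact set $\Pi\subset\Int\mathcal{B}$ over which $L$ has a full family of return maps of period $n+10$, with
\begin{equation*}
J=b^{n+10},\qquad M\asymp N\asymp\rho^n,\qquad \kappa=O(\rho^{-n}).
\end{equation*}
The implied constants do not depend on $n$.
\end{lem}

\begin{proof}
Let $T=T_{10}$. Since $L(z)=L_+(z+x^-(0,-2a))$, Lemma \ref{lem:num}(2) shows that $L^{10}(z)=T(z+f^+u_f+g^+u_g)$ in a neighborhood of $I$, where
\begin{equation*}
f=-(T_9)_x,\quad u_f=DT_9^{-1}(0,-2a),\qquad g=-x,\quad u_g=(0,-2a).
\end{equation*}
Note that $f(H)=g(Z^{-1})=0$ and $Df(e_u)=-t^9v_9>0$. From (\ref{eq:rec}) we get
\begin{equation*}
\xi\bigl(T(Z^{-1}+he_u)\bigr)=\beta+\alpha h,\qquad \alpha=-\frac{\rho^2t^9}{\rho+\mu}\,\Phi,\quad \beta=-\frac{\rho^2}{\rho+\mu}\,\Theta.
\end{equation*}
Let $\widetilde\Pi\subset\mathcal{B}$ be the set where $|\alpha|,|\beta|\leqslant2\rho^{-n}$. For large $n$, it lies in $\Int\mathcal{B}$ by Lemma \ref{lem:num}(1). All estimates below are uniform on $\widetilde\Pi$ as $n\to\infty$.

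We claim that $D\xi(DTu_f)$ and $D\xi(DTu_g)$ are negative and bounded away from zero. For the first, $DTu_f=(-2a,0)$. For the second, by compactness it suffices to treat $\alpha=0$. Then $DTe_u=\mu t^9v_9e_s$, so
\begin{equation*}
0<\det DT=-\mu t^9v_9\,D\xi(DTe_s).
\end{equation*}
Hence $D\xi(DTe_s)>0$, and the claim follows from $u_g=-2a(e_s-e_u)/(\rho+\mu)$.

We apply Lemma \ref{lem:normal} to $G=L_+^nT$, noting that $L_+^n(\xi,\zeta)=(\rho^n\xi,\mu^n\zeta)$. The line $T(\{f=0\})$ is a graph $\zeta=d_0+d_1\xi$ with smooth coefficients, so $U$ is the graph $\zeta=\mu^n(d_0+d_1\rho^{-n}\xi)$. Thus $E_0=H+O(\mu^n)$ and $E_1=Z^{-1}+O(\mu^n)$. By the claim, we obtain a trapezoid map $F$ with the stated $J,M,N,\kappa$. Since $\xi(H)=h_1-X_x$ and $\xi(GE_0)=\rho^n(\beta+\alpha h_1)+O(b^n)$, we also have
\begin{equation}\label{eq:base}
\tau=\rho^n\alpha+R_1,\qquad \eta=\frac{\rho^n\beta+X_x}{h_1}+\tau-1+R_2,\qquad R_1,R_2=o(1).
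\end{equation}
Let $\Pi\subset\widetilde\Pi$ be the set where $F$ is admissible. As $0.88<X_x<0.9$, the inequalities defining $\widetilde\Pi$ are strict on $\Pi$.

To prove fullness, extend given functions $\hat\eta,\hat\tau$ from $\Pi$ to $\widetilde\Pi$, keeping (\ref{eq:adm}), and put
\begin{equation*}
\hat\alpha=\rho^{-n}(\hat\tau-R_1),\qquad \hat\beta=\rho^{-n}\bigl(h_1(\hat\eta-\hat\tau+1-R_2)-X_x\bigr).
\end{equation*}
These functions are bounded by $2\rho^{-n}$, and we extend them to $\mathcal{B}$ with the same bound. By Lemma \ref{lem:num}(1) and the Poincar\'e--Miranda theorem, $(\alpha,\beta)=(\hat\alpha,\hat\beta)$ at some point of $\mathcal{B}$. This point lies in $\widetilde\Pi$, and (\ref{eq:base}) gives $(\eta,\tau)=(\hat\eta,\hat\tau)$ there. In particular, it lies in $\Pi$.

It remains to see that $F$ is a return map over $\Pi$. Let $z\in\mathcal{R}$. By (\ref{eq:basic}), both $z$ and $F(z)=L_+^nL^{10}(z)$ are within $o(1)$ of $I$. Hence the coordinates of $L^{10}(z)$ satisfy $\rho^n|\xi|\leqslant X_x+o(1)$. They also satisfy $|\zeta|\leqslant\mu X_x+o(1)$, because the first coordinate of $L^9(z)$ is within $o(1)$ of $[0,x_9]\subset[0,0.1]$. So for $0\leqslant j<n$, the first coordinate of $L_+^jL^{10}(z)$ is at least
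\begin{equation*}
X_x(1-\rho^{j-n}-\mu^{j+1})-o(1)>0.3.
\end{equation*}
Therefore $L^{n+10}=F$ on $\mathcal{R}$, and all intermediate iterates are affine on each piece.

Points of $I$ satisfy $0\leqslant x\leqslant0.1$ and $y>0$ in the original coordinates. For $j=5,9$, the point $L^j(z)$ stays away from $I$ because its second coordinate is negative. For all other $0<j<n+10$, it does so because of its first coordinate. This finishes the proof.
\end{proof}

\subsection{Renormalization of trapezoid maps}\label{subsec:ren}

Fix an integer $q\geqslant1$. We follow orbits that make $q$ steps in or near the middle piece and then one step in the left piece. For $q=1$, this is period doubling. Throughout, we assume that
\begin{equation*}
\delta=(1+|\kappa|)\Bigl(r+\frac1{Mr^{q-1}}+Mr^{2q}\Bigr)
\end{equation*}
is small. We say that $F$ is \emph{in the $q$-window} if
\begin{equation}\label{eq:window}
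|M\eta-1|\leqslant\tfrac12,\qquad |\tau-\tau^*|\leqslant\frac{\delta}{M},\qquad\text{where }\tau^*=2r\cos\frac{\pi}{q+1}.
\end{equation}
Such a map satisfies (\ref{eq:adm}) with strict inequalities.

Let $F$ be in the $q$-window. Define $s_0=0$, $s_1=1$, $s_{j+1}=\tau s_j-Js_{j-1}$, and $\sigma_j=s_0+\cdots+s_{j-1}$. Then
\begin{equation}\label{eq:powers}
(A^{j-1})_x=s_jx+s_{j-1}y-\eta\sigma_j,\qquad s_j=\prod_{i=1}^{j-1}\Bigl(\tau-2r\cos\frac{i\pi}{j}\Bigr).
\end{equation}
Put $s=s_q$, and write $(A^{q-1})_x=sp$, where
\begin{equation*}
p=x+\theta y-\nu,\qquad \theta=s_{q-1}/s,\qquad \nu=\eta\sigma_q/s.
\end{equation*}
If $q=1$, then $s=1$ and $p=x$. If $q\geqslant2$, then $1/M\leqslant\delta r$, so (\ref{eq:powers}) gives $s_j\asymp r^{j-1}$ for $1\leqslant j\leqslant q$. Hence in that case $\theta\asymp1/r$, $\theta>|\kappa|$ and $\nu\asymp1/(Ms)$. In both cases, $s_{q+1}=(\tau-\tau^*)s^*$, where $s^*\asymp s$ is the product of the remaining factors, and
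\begin{equation}\label{eq:sizes}
\begin{gathered}
s_{q+1}=O(\delta s/M),\qquad \sigma_{q+1}=1+O(\delta),\qquad \nu=O(\delta),\\
|\kappa|+\theta=O(\delta M),\qquad J(|\kappa|+\theta)=O(r).
\end{gathered}
\end{equation}

Let $G=BA^q$ and
\begin{equation*}
f=\ell,\quad u_f=N(\kappa,1),\qquad g=-p,\quad u_g=\frac{Ms}{s-\theta s_{q+1}}\,(-\theta,1).
\end{equation*}
Then $DA^qu_g=(Ms,0)$. The \emph{$q$-renormalization} of $F$ is the map $F'(z)=G(z+f^+u_f+g^+u_g)$. Explicitly,
\begin{equation}\label{eq:explicit}
\begin{gathered}
F'(z)=B(w,-Js\tilde p)=(-\Lambda w-Js\tilde p-\eta,\ -Jw),\\
w=s_{q+1}x+sy-\eta\sigma_{q+1}+N\hat s\ell^++Msp^-,
\end{gathered}
\end{equation}
where $\hat s=s+\kappa s_{q+1}=(1+O(\delta))s$ and $\tilde p=p+N(\kappa+\theta)\ell^+$. Primes will mark the data and the normal form coordinates of $F'$.

\begin{lem}\label{lem:data}
Lemma \ref{lem:normal} applies to $F'$, with $\phi,\psi=1+O(\delta)$ and
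\begin{equation}\label{eq:E}
E_0=\bigl(1+O(r/M),\,O(J/M)\bigr),\qquad E_1=\bigl(\nu+O(r/M),\,O(J/M)\bigr).
\end{equation}
The data of $F'$ satisfy
\begin{gather*}
J'=J^{q+1},\qquad \tau'=-\Lambda s_{q+1}-2Js,\qquad \eta'=M\eta-1+O(\delta),\\
M'=(1+O(\delta))MNs,\quad N'=(1+O(\delta))M^2s,\quad \kappa'=(1+O(\delta))\frac{\kappa+\theta}{Ms}.
\end{gather*}
\end{lem}

\begin{proof}
Formula (\ref{eq:explicit}) without the terms in $\ell^+$ and $p^-$ describes $G$. It gives $\tau'$, and
\begin{equation*}
DGu_f=-N\bigl(\Lambda\hat s+Js(\kappa+\theta),\ J\hat s\bigr),\qquad DGu_g=-Ms(\Lambda,J).
\end{equation*}
The line $U$ has direction $DGu_f$, hence slope $O(J/M)$. It contains the point $G(1,0)=(O(1),O(J/M))$. So on $U\cap\{|x|\leqslant2\}$ we have $y=O(J/M)$, and $\kappa y,\theta y=O(r/M)$ by (\ref{eq:sizes}). This gives (\ref{eq:E}) and the estimates for $\phi,\psi,M',\kappa'$.

For $N'$, we have $-Df(DGu_g)=Ms(\Lambda-\kappa J)$. The other term is $\tau'Df(u_g)=O(\delta s)\,O(\delta M^2)$ by (\ref{eq:sizes}). Finally, $w(E_0)=-\eta+O(\delta/M)$, so $\ell(GE_0)=M\eta-1+O(\delta)$.
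\end{proof}

\begin{lem}\label{lem:domain}
Assume that $F'$ is admissible. Then $\mathcal{R}'\subset\mathcal{R}$, and on $\mathcal{R}'$ we have $y=O(J/M)$, $(F^q)_x<0$ and $F^{q+1}=F'$. If $F$ is a return map of period $m$ of $L$, then $F'$ is a return map of period $(q+1)m$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:data}, $M\eta=1+O(\delta)$, $1/M'=O(\delta/M)$ and $1+|\kappa'|=O(1+\theta)$. It follows that $\delta_0'=O(\delta)$, so (\ref{eq:basic}) holds for $F'$. It also follows that
\begin{equation*}
J'(1+|\kappa'|)=O(r^{2q+1})=O(\delta/M).
\end{equation*}

Let $z=(x,y)\in\mathcal{R}'$. The vector along the $y'$-axis is $(1+O(\delta))(\kappa,1)/(Ms)$. Therefore (\ref{eq:basic}) and (\ref{eq:E}) give
\begin{equation*}
|x|\leqslant1+O(\delta),\quad y=O(J/M),\quad \ell^+,\,p^-=O\bigl(1/(M^2s)\bigr),\quad w=O(1/M).
\end{equation*}
Let $\bar x$ be the first unprimed coordinate of $F'(z)$. By admissibility, the $x'$-coordinate of $F'(z)$ lies between $-O(\delta/M)$ and $1+1/(2N')$. As $x'=-\ell/\phi$ and $\phi=1-\nu+O(r/M)$, we get
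\begin{equation*}
\nu-O(\delta/M)\leqslant\bar x\leqslant1+O(\delta/M).
\end{equation*}
Moreover, $Js\tilde p\geqslant-O(\delta/M)$, so $\Lambda w=-\bar x-Js\tilde p-\eta$ yields
\begin{equation}\label{eq:w}
w\leqslant-(1-O(\delta))/M^2<0.
\end{equation}

Put $z_1=z$ and $z_{q+1}=(w,-Js\tilde p)$. We claim that $F^q(z)=z_{q+1}$. For $q=1$, this is (\ref{eq:F}). Let $q\geqslant2$. Then $x=p+\nu-\theta y\geqslant\nu/2$. The point $\tilde z=z+\ell^+u_f$ satisfies
\begin{equation*}
\nu/2\leqslant\tilde z_x\leqslant1+O(\delta),\qquad -O(J/M)\leqslant\tilde z_y\leqslant O(\delta).
\end{equation*}
Let $z_j=A^{j-1}\tilde z$ for $2\leqslant j\leqslant q$. By (\ref{eq:powers}), the first coordinate of $z_j$ is $O(\delta)$. For $j<q$, it is at least $s_j\nu/2-O(1/M)$, which is bounded below by a positive multiple of $1/(Mr)$. Thus $z_2,\ldots,z_{q-1}$ lie in the middle piece, $\ell(z_q)<0$, and $z_j=F^{j-1}(z)$. The first coordinate of $z_q$ is $s\tilde p$. We have $\tilde p^-=p^-$, because $\ell>0$ implies $\tilde p\geqslant p>0$. Hence $F(z_q)=A^q\tilde z+(Msp^-,0)=z_{q+1}$, as claimed.

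By (\ref{eq:w}), $F(z_{q+1})=B(z_{q+1})=F'(z)$. The above bounds on first coordinates, together with (\ref{eq:basic}), show that $z_1,\ldots,z_{q+1}\in\mathcal{R}$. The piece containing $z_j$ is determined by the piece of $\mathcal{R}'$ containing $z$.

It remains to prove that $z_2,\ldots,z_{q+1}\notin\mathcal{R}'$. If $q\geqslant2$, the second coordinates of $z_2,\ldots,z_q$ have modulus at least a positive multiple of $J/(Mr)$, and $z_{q+1}$ has negative first coordinate. Neither is possible in $\mathcal{R}'$. If $q=1$, then $\phi=1+O(|\kappa|J/M)$ and $|\kappa|J/M\leqslant\delta/M^2$, so $\bar x\geqslant-(\frac12+O(\delta))/M^2$. On the other hand, $z_2\in\mathcal{R}'$ would give $\bar x=w(z_2)\leqslant-(1-O(\delta))/M^2$ by (\ref{eq:w}), a contradiction.
\end{proof}

\begin{lem}\label{lem:full}
Consider a full family over $\Pi$ with $\delta$ uniformly small. Let $\Pi'\subset\Pi$ be the set where $F$ is in the $q$-window and $F'$ is admissible. Then the family $F'$ is full over $\Pi'$, and the inequalities (\ref{eq:window}) are strict on $\Pi'$.
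\end{lem}

\begin{proof}
Let $\widetilde\Pi$ be the set where (\ref{eq:window}) holds. On it, Lemma \ref{lem:data} gives
\begin{equation}\label{eq:inverse}
\eta=\frac{1+\eta'-R}{M},\qquad \tau=\tau^*-\frac{\tau'+2Js}{\Lambda s^*},
\end{equation}
with a continuous function $R=O(\delta)$. Let $\hat\eta',\hat\tau'$ satisfy (\ref{eq:adm}) for $F'$ on $\Pi'$, and extend them to $\widetilde\Pi$ with the same bounds. Define $\hat\eta,\hat\tau$ by substituting them for $\eta',\tau'$ in (\ref{eq:inverse}). Then $M\hat\eta=1+O(\delta)$ and
\begin{equation*}
\hat\tau-\tau^*=O\Bigl(\frac{1}{M^3s^2}+\frac{r^2}{M}\Bigr)=O(\delta^2/M).
\end{equation*}
So $\hat\eta,\hat\tau$ satisfy (\ref{eq:window}) strictly. Taking $\hat\eta'=\eta'$ and $\hat\tau'=\tau'$ on $\Pi'$ proves the last assertion.

In general, extend $\hat\eta,\hat\tau$ to $\Pi$, keeping (\ref{eq:window}). By fullness, $(\eta,\tau)=(\hat\eta,\hat\tau)$ at some parameter. That parameter lies in $\widetilde\Pi$, and (\ref{eq:inverse}) gives $(\eta',\tau')=(\hat\eta',\hat\tau')$ there. In particular, it lies in $\Pi'$.
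\end{proof}

We now use these operators to gain dissipation. A trapezoid map is called \emph{thin} if $M$ is large, $|\kappa|\leqslant1$ and $M^{-6}\leqslant J\leqslant M^{-5.4}$. For a thin map and $q=1$, we have $\delta\asymp1/M$.

\begin{lem}\label{lem:tower}
Let $n$ be large and even, and let $m=246(n+10)$. There are compact sets $\Pi_0\supset\Pi_1\supset\cdots$ in $\mathcal{B}$ and, over each $\Pi_k$, a full family of thin return maps $F_k$ of period $2^km$, such that $F_{k+1}$ is the $1$-renormalization of $F_k$. Moreover, $\log M_k=2^k(\log M_0+O(1))$, and $M_0\to\infty$ as $n\to\infty$.
\end{lem}

\begin{proof}
Write $J=M^{-\gamma}$. By Lemma \ref{lem:data}, a $q$-renormalization gives
\begin{equation*}
\gamma'=\frac{(q+1)\gamma}{2-(q-1)\gamma/2}+O\Bigl(\frac1{\log M}\Bigr).
\end{equation*}
Start with the family of Lemma \ref{lem:first}, for which $0.0487<\gamma<0.0489$ and $\kappa\to0$ as $n\to\infty$. Apply Lemmas \ref{lem:data}--\ref{lem:full} three times.
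\begin{enumerate}[(a)]
\item Take $q=40$. Then $\delta\to0$, since $19.5\gamma<1<40\gamma$. We obtain $1.9<\gamma'<1.92$ and $\kappa'\asymp M^{20\gamma-1}\to0$.
\item For the resulting family, take $q=2$. Then $\delta\to0$, since $\gamma/2<1<2\gamma$. We obtain $5.42<\gamma'<5.54$ and $\kappa'\asymp M^{\gamma-1}\leqslant(M')^{0.92}$.
\item For the resulting family, take $q=1$. Then $\delta=O(M^{-0.08})$. We obtain $\gamma'=\gamma+o(1)$ and $\kappa'\to0$.
\end{enumerate}
The period has been multiplied by $41\cdot3\cdot2=246$. This defines $F_0$ and $\Pi_0$, with a bound on $M_0/N_0$ and $N_0/M_0$ that does not depend on $n$.

Continue with $q=1$. At each step,
\begin{equation*}
\frac{M'}{N'}=\bigl(1+O(1/M)\bigr)\frac NM,\qquad M'\asymp M^2,\qquad J'=J^2,\qquad \kappa'=O(|\kappa|/M).
\end{equation*}
The errors $O(1/M_k)$ have a small sum. So, by induction, the ratios $M_k/N_k$ and $N_k/M_k$ stay below twice their initial bound, and $\log M_k=2^k(\log M_0+O(1))$. Hence the exponent $\gamma$ of $F_k$ stays within $O(1/\log M_0)$ of that of $F_0$, and all $F_k$ are thin.
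\end{proof}

\subsection{Dynamics of thin trapezoid maps}

For a thin admissible map $F$, put
\begin{equation*}
\mathcal{D}=\Bigl\{x_-\leqslant x\leqslant1+\tfrac1{2N},\ |y|\leqslant2J(1+|\kappa|)\Bigr\},\qquad x_-=-\frac{1+\eta+\frac1{4N}}{\Lambda}.
\end{equation*}
By (\ref{eq:F}), on $\mathcal{D}$ we have
\begin{equation}\label{eq:range}
-\eta-\tau^--O(J)\leqslant F_x\leqslant
\begin{cases}
1+\frac1{4N}+4J,&x\leqslant0,\\
0.6,&x\geqslant0.
\end{cases}
\end{equation}
In particular, $\mathcal{D}\subset\mathcal{R}$. We say that $F$ is \emph{trapping} if
\begin{equation}\label{eq:trap}
-\eta-\tau^-\geqslant x_-+\frac1{8N\Lambda},\quad\text{that is,}\quad \Lambda(\eta+\tau^-)-\eta\leqslant1+\frac1{8N}.
\end{equation}
In that case $F(\mathcal{D})\subset\Int\mathcal{D}$, by (\ref{eq:range}) and (\ref{eq:basic}).

Let $F$ be thin and in the $1$-window. Since $|\kappa|\leqslant1$ and $p=x$, the points $E_0$ and $E_1$ are within $O(J/M)$ of $(1,0)$ and $(0,0)$. Lemma \ref{lem:normal} then gives the sharper relations
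\begin{equation}\label{eq:sharp}
\begin{gathered}
\tau'=-\Lambda\tau-2J,\qquad \eta'=\Lambda(\eta-\tau)-\eta-1+O(J),\\
x'=1-x+O(J),\qquad y'=\bigl(1+O(1/M)\bigr)My+O(J)\quad\text{on }\mathcal{D}.
\end{gathered}
\end{equation}
If $F'$ is admissible, it follows that
\begin{equation}\label{eq:close}
\tau=O(M^{-3}),\qquad \Lambda\eta-\eta=1+O(M^{-2}).
\end{equation}
In particular, $F$ is then trapping.

\begin{lem}\label{lem:step}
Let $F$ be thin and in the $1$-window, and let $F'$ be thin, admissible and trapping. Then $\mathcal{D}'\subset\mathcal{D}$, and the following statements hold.
\begin{enumerate}
\item If $z\in\mathcal{D}$ and $F(z)_x<0\leqslant F^2(z)_x$, then $F^2(z)\in\mathcal{D}'$.
\item The map $F$ has a saddle fixed point in the interior of the left piece of $\mathcal{D}$. Every forward orbit in $\mathcal{D}$ converges to this point or enters $\mathcal{D}'$.
\item We have $h_{top}(F|_{\mathcal{D}})=\frac12h_{top}(F'|_{\mathcal{D}'})$.
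\end{enumerate}
\end{lem}

\begin{proof}
On $\mathcal{D}'$, the coordinate $x$ is within $O(M^{-2})$ of $[0,1]$, and $y=O(J/M)$. Hence $\mathcal{D}'\subset\mathcal{D}$.

For claim (1), note that $F'=B\circ F$ on the whole plane, so $F^2(z)=F'(z)$. From $F(z)_x<0$ we get $\Lambda x^-\leqslant\eta+4J$, that is, $N'\ell'(z)^+\leqslant1+O(1/M)$. As $|x'(z)|\leqslant1+O(1/M)$, formula (\ref{eq:F}) for $F'$ gives $|y'(F^2z)|\leqslant2J'(1+|\kappa'|)$. Next, $F^2(z)_x\geqslant0$ gives $x'(F^2z)\leqslant1+O(J)\leqslant1+1/(2N')$. Finally, (\ref{eq:range}) gives
\begin{equation*}
F^2(z)_x\leqslant\Lambda(\eta+\tau^-)-\eta+O(MJ).
\end{equation*}
By (\ref{eq:sharp}), this means that $x'(F^2z)\geqslant-\eta'-(\tau')^--O(MJ)$. Here $MJ\leqslant M^{-4.4}$, while the margin in (\ref{eq:trap}) for $F'$ is of order $M^{-4}$. So $x'(F^2z)\geqslant x_-'$, which proves the claim.

For claim (2), the affine saddle $B$ has its fixed point at $x=-\eta/(\Lambda+1+J)\in(x_-,0)$, $y=-Jx$. The middle piece is mapped into $\{x<0\}$ by (\ref{eq:close}). The right piece of $\mathcal{D}$ is mapped into the other two by (\ref{eq:range}). So every orbit visits $\{x<0\}$ infinitely often. If it eventually stays there, it is a bounded orbit of $B$ and converges to the fixed point. Otherwise, claim (1) applies.

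By claim (2), every ergodic invariant measure of $F|_{\mathcal{D}}$ is carried by the saddle or by $\mathcal{D}'\cup F(\mathcal{D}')$. Claim (3) now follows from the variational principle.
\end{proof}

\begin{lem}\label{lem:wander}
For a parameter in $\bigcap_k\Pi_k$, let
\begin{equation*}
\mathcal{W}_k=\{x>0,\ \ell<0,\ |y+J|<J/2\}\subset\mathcal{D}_k,
\end{equation*}
in the coordinates of $F_k$. Then $F_k^6(\mathcal{W}_k)\subset\mathcal{W}_{k+1}$, and each of the sets $F_k^j(\mathcal{W}_k)$, $0\leqslant j<6$, lies in a single piece.
\end{lem}

\begin{proof}
Write $F=F_k$ and $F'=F_{k+1}$. Both satisfy (\ref{eq:close}), so $\tau'=O(M^{-6})$ and $\Lambda'\eta'-\eta'=1+O(M^{-4})$.

Let $z\in\mathcal{W}_k$. Then $F(z)_x<0<F^2(z)_x$, so $z_1=F^2(z)=F'(z)$ lies in $\mathcal{D}'$ by Lemma \ref{lem:step}(1). By (\ref{eq:sharp}), $-y'(z)\asymp MJ\geqslant M^{-5}$. As $x'(z)>0>\ell'(z)$, we get
\begin{equation*}
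x'(z_1)=\tau'x'(z)+y'(z)-\eta'=-\eta'-d,\qquad d\asymp MJ.
\end{equation*}
Thus $z_1$ is in the left piece for $F'$, and $z_2=F'(z_1)$ satisfies
\begin{equation*}
x'(z_2)=1+\Lambda'd+O(M^{-4}),\qquad \Lambda'd\asymp M^3J\geqslant M^{-3}.
\end{equation*}
Hence $\ell'(z_2)\asymp M^3J$, and $z_2$ is in the right piece. For $z_3=F'(z_2)$, we obtain
\begin{equation*}
x'(z_3)=(1+o(1))N'\ell'(z_2)+O(M^{-2})\asymp M^5J,\qquad y'(z_3)=-(1+o(1))J'
\end{equation*}
as $M\to\infty$, because $M^{-1}\leqslant M^5J\leqslant M^{-0.4}$. Therefore $z_3\in\mathcal{W}_{k+1}$.
\end{proof}

We can now prove the first main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Full families are nonempty, so $\bigcap_k\Pi_k\neq\emptyset$. Take any parameter in this intersection. By (\ref{eq:base}), $\rho^n\beta=h_1-X_x+o(1)$ there. So $\beta\neq0$ and $\beta\to0$ as $n\to\infty$, and we obtain infinitely many pairs $(a_*,b_*)$.

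All maps $F_k$ are trapping by (\ref{eq:close}). Their rectangles $\mathcal{D}_k$ are nested parallelograms in the original coordinates. Claim (1) holds because $F_k$ is a return map of period $2^km$.

By Lemma \ref{lem:step}(2), an orbit of $F=F_0$ either enters every $\mathcal{D}_k$, or converges to the orbit of the saddle fixed point of some $F_k$. That saddle has period $2^k$ under $F$. An orbit that enters every $\mathcal{D}_k$ converges to $\mathcal{K}$, and it is not periodic by claim (1).

We have $h_{top}(F_k|_{\mathcal{D}_k})\leqslant\log3$ by a standard argument (cf.\ \cite{Bu}). Indeed, the orbit segments of length $j$ with a given itinerary through the three pieces lie in a two-dimensional affine subspace of $(\mathbb{R}^2)^j$, and are uniformly bounded in the maximum norm. So the size of an $\varepsilon$-separated set of such segments is bounded independently of $j$. Lemma \ref{lem:step}(3) now gives $h_{top}(F)\leqslant2^{-k}\log3$ for all $k$, which completes claim (2).

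Finally, let $\mathcal{W}=\mathcal{W}_0$. By Lemma \ref{lem:wander}, its points enter every $\mathcal{D}_k$, and all forward iterates of $L$ are affine on it. For odd $j$, the set $F^j(\mathcal{W})$ lies in $\{x<0\}$. For even $j\geqslant2$, it lies in $\mathcal{D}_1$, where $y=O(J/M)$. In both cases it is disjoint from $\mathcal{W}$. Together with claim (1) and the injectivity of $L$, this proves claim (3).
\end{proof}

\section{Cascades and the boundary of chaos in the parameter space}\label{sec:param}

We keep $n$ large and consider all families constructed in the proof of Lemma \ref{lem:tower}, starting with that of Lemma \ref{lem:first}. Two observations will be used.

Firstly, the formulas of Lemma \ref{lem:normal} are rational. So in each family, the data are rational functions of $(a,b)$ whose denominators do not vanish on the parameter set.

Secondly, in a family of period $l$, the three branches are compositions of $l$ maps $L_\pm$ along fixed words. The two break lines are preimages of the $y$-axis under such compositions. In the coordinates $(x,y/t)$, the matrices $DL_\pm$ are $t$ times matrices depending only on $\lambda$. Now the traces of the branches are $\tau$, $\tau-M$ and $\tau+N(1+\tau\kappa+J\kappa^2)$, and $D\ell=Dx-\kappa(Dx\circ DA-\tau Dx)$. Therefore
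\begin{equation}\label{eq:homog}
\tau t^{-l},\quad rt^{-l},\quad Mt^{-l},\quad Nt^{-l},\quad \kappa t^{l}\quad\text{do not depend on }t.
\end{equation}

\begin{lem}\label{lem:mono}
In each of these families, $\partial_t(M\eta)\geqslant M$. Moreover, $\partial_t\eta'>0$ wherever $F$ is in the window used for the next renormalization.
\end{lem}

\begin{proof}
In each family, the period $l$ is much smaller than $M$. By (\ref{eq:homog}) and (\ref{eq:adm}), $\partial_t(M\eta)=M\partial_t\eta+O(l)$. So for the first assertion, it suffices to show that $\partial_t\eta\geqslant2$.

Consider the first family. By their construction, $R_1$ and $R_2$ in (\ref{eq:base}) are fixed smooth functions of the bounded variables $\lambda,t,\rho^n\alpha,\rho^n\beta,\mu^n,\rho^{-n},b^n$, and they vanish when the last three do. As $\alpha t^{-10}$ does not depend on $t$, we have $\partial_t(\rho^n\alpha)=O(n)$. Also $\partial_t(\rho^n\beta)=\rho^n\partial_t\beta+O(n)$. Hence
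\begin{equation*}
\partial_t\eta=(1+o(1))\rho^n\partial_t\beta/h_1+O(n),
\end{equation*}
which tends to $+\infty$ by Lemma \ref{lem:num}(1).

For the inductive step, fix $F$ in the $q$-window. For $c\in[\frac12,2]$ and $\chi\in[\frac12,\frac32]$, consider the trapezoid map with data $c\tau$, $cr$, $cM$, $cN$, $\kappa/c$ and $\eta=\chi/(cM)$. These maps satisfy the second inequality in (\ref{eq:window}) up to a constant factor, which does not affect Lemma \ref{lem:data}. Thus
\begin{equation*}
\phi-1=O(\delta),\qquad \phi\eta'-(\chi-1)=O(\delta).
\end{equation*}
In the coordinates $(x,y/c)$, the directions of $U$, $\{\ell=0\}$ and $\{p=0\}$ do not depend on $(c,\chi)$. Consequently, $E_0$, $E_1$, $\phi$ and $\phi\eta'=\ell(GE_0)$ are affine in $\chi$, and are Laurent polynomials in $c$ of degree bounded in terms of $q$. All norms on this finite-dimensional space of functions are equivalent, so the first derivatives of the two errors are also $O(\delta)$.

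By (\ref{eq:homog}), changing $t$ by a factor $c^{1/l}$ changes the data in exactly this way. Therefore
\begin{equation*}
\partial_t\eta'=(1+O(\delta))\,\partial_t(M\eta)+O(\delta l)\geqslant M/2\geqslant2,
\end{equation*}
which proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:param}(1)]
Let $(\lambda_*,t_*)$ be any point of $\bigcap_k\Pi_k$. At this point, (\ref{eq:close}) for $F_{k+1}$ and (\ref{eq:sharp}) give $|\tau_k|=O(M_k^{-6})\leqslant r_k$.

Let $S_k$ be the component of $\{t\colon(\lambda_*,t)\in\Pi_k\}$ that contains $t_*$. By (\ref{eq:homog}), $|\tau_k|\leqslant r_k\leqslant M_k^{-2.7}$ on $S_k$. By Lemma \ref{lem:full} and the proof of Lemma \ref{lem:first}, all inequalities defining $\Pi_k$ are then strict on $S_k$, except possibly $|M_k\eta_k|\leqslant5$. So, by Lemma \ref{lem:mono}, $S_k$ is an interval on which $M_k\eta_k$ increases from $-5$ to $5$. Let $t_k\in S_k$ be its zero. Since $M_k\eta_k$ is close to $1$ on $S_{k+1}$, we have
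\begin{equation*}
t_k<t_{k+1}<t_*,\qquad t_*-t_k\leqslant2/\min\nolimits_{S_k}M_k.
\end{equation*}

Let $t\in[t_k,t_{k+1}]$ and $F=F_k$. The fixed point of $BA$ is $z^*=(x^*,-Jw^*)$, and $A(z^*)=(w^*,-Jx^*)$, where
\begin{equation*}
x^*=\frac{\eta(\Lambda-1-J)}{\Delta},\qquad w^*=-\frac{\eta(1+J+\tau)}{\Delta},\qquad \Delta=(1+J)^2+\Lambda\tau.
\end{equation*}
For $t_k<t<t_{k+1}$, we have $w^*<0<x^*$. We also have $\ell(z^*)<0$. This is clear if $M\eta<\frac12$. Otherwise $F$ is in the $1$-window, $x'(z^*)=-\eta'/\Delta$, and $\eta'<0$ because $\eta'$ increases to $0$ at $t_{k+1}$. Hence $z^*$ and $A(z^*)$ form an orbit of period two, lying in the interiors of the middle and left pieces. It is a sink, as $DB\,DA$ has small trace and determinant.

At $t=t_k$, these two points merge at the origin, which is then the fixed point of $A$. For $k\geqslant1$, this is the point $z^*$ of the previous level. The orbits therefore form a continuous family, and we can take $c_k=t_k/t_*$. The bound on $1-c_k$ follows from the growth of $M_k$ in Lemma \ref{lem:tower}.
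\end{proof}

Along the parabola, the curves $\eta_k=0$ are crossed by period doubling. The next lemma shows that a little away from the parabola, crossing the same curves creates chaos at once.

\begin{lem}\label{lem:edge}
Let $F$ be thin, with $3\leqslant M\tau\leqslant4$ and $0\leqslant M\eta\leqslant0.1$. Then $F$ is trapping, and $h_{top}(F|_{\mathcal{D}})=0$ if and only if $\eta=0$.
\end{lem}

\begin{proof}
Condition (\ref{eq:trap}) clearly holds. As long as an orbit avoids the right piece, its first coordinates satisfy
\begin{equation}\label{eq:local}
x_{j+1}=\tau x_j^++\Lambda x_j^--Jx_{j-1}-\eta.
\end{equation}

Let $\eta=0$. By (\ref{eq:range}), every orbit in $\mathcal{D}$ has $x_j\geqslant-O(J)$ for $j\geqslant1$, and so $x_j\leqslant0.6$ for $j\geqslant2$. Thus (\ref{eq:local}) eventually holds. It gives $x_j^-\leqslant J|x_{j-2}|$, and hence
\begin{equation*}
|x_{j+1}|\leqslant\tau|x_j|+J|x_{j-1}|+MJ|x_{j-2}|.
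\end{equation*}
All orbits converge to the origin, and the entropy is zero.

Let $\eta>0$. Put $x_{2j}=\eta w_j$ and $x_{2j+1}=-\eta(1+w_{j+1}+Jw_j)/\Lambda$ for $j\in\mathbb{Z}$. Provided that the odd terms are negative, (\ref{eq:local}) is equivalent to
\begin{equation*}
d_\pm|w_j|=\Lambda-1-J-w_{j+1}-J^2w_{j-1},
\end{equation*}
where $\pm$ is the sign of $w_j$, $d_+=\Lambda\tau+2J\geqslant2.9$ and $d_-=\Lambda^2-2J$. On the ball $\sup_j|w_j|\leqslant0.6\Lambda$, the right-hand side lies in $[0.3\Lambda,1.7\Lambda]$. So for every prescribed sequence of signs, the contraction principle gives a solution in this ball. It satisfies $|w_j|\geqslant0.3/\Lambda$ and $w_j\geqslant-2/\Lambda$. The odd terms are therefore negative, and $-\eta\leqslant x_j\leqslant0.06$ for all $j$. We obtain orbits in $\mathcal{D}$ that are uniformly separated whenever their signs differ, so the entropy is at least $\frac12\log2$.
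\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:param}(2)]
Let $\Sigma_k\subset\Pi_k$ be the set of parameters with $\eta_k=0$ that are limits of parameters in $\Pi_k$ with $\eta_k>0$ and $3\leqslant M_k\tau_k\leqslant4$. By fullness, the pair $(M_k\eta_k,M_k\tau_k)$ takes every value in $(0,0.1]\times[3,4]$. By compactness, $M_k\tau_k$ takes every value in $[3,4]$ on $\Sigma_k$, so $\Sigma_k$ is infinite.

Choose an accumulation point of each $\Sigma_k$, and let $(a_*,b_*)$ be a limit of a subsequence of these points. It belongs to $\bigcap_k\Pi_k$, so Theorems \ref{thm:main} and \ref{thm:param}(1) hold for it. Every neighborhood $\mathcal{V}$ of $(a_*,b_*)$ contains infinitely many points of $\Sigma_k$ for infinitely many $k$.

Let $\mathcal{V}$ be open and small. For $(a,b)\in\mathcal{V}\cap\Pi_0$, the map $L_{a,b}^m$ sends both $\mathcal{D}_0(a,b)$ and $\mathcal{D}_0(a_*,b_*)$ into their intersection, by continuity. So it has the same entropy on both. Lemma \ref{lem:step}(3) and Lemma \ref{lem:edge} now show that $\Sigma_k\cap\mathcal{V}\subset\partial\mathcal{Z}$.

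Suppose that a nonzero polynomial vanishes on $\partial\mathcal{Z}\cap\mathcal{V}$. Then one of its irreducible factors $P$ vanishes at infinitely many points of $\Sigma_k$ and of $\Sigma_{k'}$, for some $k<k'$. By B\'ezout's theorem, $P$ divides the numerator of the rational function $\eta_k$. So $\eta_k$ vanishes at a point of $\Sigma_{k'}\subset\Pi_{k+1}$. This is a contradiction, because $M_k\eta_k\geqslant\frac12$ on $\Pi_{k+1}$.
\end{proof}

\begin{rem}\label{rem:three}
For large $M$ and $J=M^{-5.5}$, consider the area-contracting homeomorphisms of the plane
\begin{equation*}
F_{\eta,\tau}(x,y)=\bigl(\tau x+y-\eta+Mx^-+M(x-1)^+,\ -Jx\bigr).
\end{equation*}
Over the rectangle (\ref{eq:adm}), they form a full family of thin maps by Brouwer's theorem. So the proofs of Theorems \ref{thm:main} and \ref{thm:param}(2) apply with $m=1$.

Here, when $F_{\eta,\tau}$ is trapping, $\mathcal{D}$ carries all the entropy of the map on the one-point compactification of the plane. Indeed, if $|x_j|>2$ along an orbit, then $\max(|x_{j-1}|,|x_{j+1}|)\geqslant2|x_j|$, and the orbit escapes in one direction of time. Every other orbit has $|y_j|\leqslant2J$ and $x_j>x_-$ for all $j$. Such an orbit either enters $\mathcal{D}$, or stays in $\{x>1\}$ and is the fixed point of the right branch. Consequently, the global zero entropy locus of this family does not have a piecewise algebraic boundary.
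\end{rem}

\appendix

\section{Proof of Lemma \ref{lem:num}}\label{app}

At the corners of $\mathcal{B}$, all terms of (\ref{eq:rec}) are rational numbers. Table \ref{table} lists them for $\lambda=\lambda_-$, with errors below $10^{-4}$. To two significant digits, the same recurrences give
\begin{gather*}
\Phi(\lambda_-)=2.0\cdot10^{-6},\qquad \Phi(\lambda_+)=-1.0\cdot10^{-6},\\
\Theta(\lambda_-,t_-)=4.4\cdot10^{-4},\qquad \Theta(\lambda_-,t_+)=-3.3\cdot10^{-4}.
\end{gather*}

\begin{table}[ht]
\caption{The recurrences (\ref{eq:rec}) for $\lambda=\lambda_-$, and the bounds $K_j$.}\label{table}
\begin{tabular}{|c|r|r|r|r|}
\hline
$j$ & $x_j$ at $t_-$ & $x_j$ at $t_+$ & $v_j$ & $K_j\leqslant$\\
\hline\hline
1 & $2.3838$ & $2.3839$ & $-1.7009$ & $4$\\
2 & $-1.6199$ & $-1.6201$ & $2.8932$ & $13$\\
3 & $1.5439$ & $1.5439$ & $1.5193$ & $26$\\
4 & $-2.2761$ & $-2.2764$ & $1.2022$ & $49$\\
5 & $0.0038$ & $0.0034$ & $2.8574$ & $88$\\
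6 & $-1.2233$ & $-1.2234$ & $-1.9782$ & $153$\\
7 & $-0.3408$ & $-0.3412$ & $0.6556$ & $263$\\
8 & $-0.5672$ & $-0.5678$ & $-1.2485$ & $450$\\
9 & $0.0444$ & $0.0432$ & $-0.7340$ & $766$\\
\hline
\end{tabular}
\end{table}

Let $\partial$ denote $\partial_\lambda$ or $\partial_t$. On $\mathcal{B}$, we have $a\leqslant1.1$, $b\leqslant1$, $|\partial a|\leqslant1.33$, $|\partial b|\leqslant2$ and $|\partial x_1|\leqslant4$. As long as all $|x_j|\leqslant2.4$, differentiating (\ref{eq:rec}) gives $|\partial x_j|\leqslant K_j$, where
\begin{equation*}
K_0=0,\qquad K_1=4,\qquad K_{j+1}=1.1K_j+K_{j-1}+8.
\end{equation*}
Every point of $\mathcal{B}$ is joined to one of the points $(\lambda_-,t_\pm)$ by a path parallel to the axes of length at most $1.51\cdot10^{-5}$. Along it, $x_5$ changes by less than $0.0014$ and every $x_j$ by less than $0.012$. In particular, the bound $|x_j|\leqslant2.4$ persists on $\mathcal{B}$. In the same way, each $v_j$ changes by less than $10^{-4}$.

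It follows that on $\mathcal{B}$ we have $x_5>0$ and $0.03<x_9<0.06$, and that $\epsilon_jx_j>0.32$ for the other $j\geqslant1$. Hence $0<h_1<0.1$. Since $v_5>0$ and all $|v_j|<2.9$, claim (2) follows.

Next, $|\partial_\lambda\Theta|\leqslant1100$, so $\Theta$ changes by at most $1.1\cdot10^{-4}$ when $\lambda$ varies. This gives the signs of $\Theta(\lambda,t_\pm)$. It also shows that, for each $\lambda$, the mean of $\partial_t\Theta$ over $[t_-,t_+]$ is below $-17$. Differentiating twice gives $|\partial_t^2x_j|\leqslant K_j^*$, where
\begin{equation*}
K_0^*=0,\qquad K_1^*=10,\qquad K_{j+1}^*=1.1K_j^*+K_{j-1}^*+2.3K_j+4K_{j-1}+5.
\end{equation*}
This yields $|\partial_t^2\Theta|<2\cdot10^4$, so $\partial_t\Theta$ varies by less than $1$ on $[t_-,t_+]$. Claim (1) follows.

Finally, $-\log b/\log\rho$ is decreasing in both $\lambda$ and $t$. Its values at the corners of $\mathcal{B}$ lie between $0.04874$ and $0.04888$, which proves claim (3).

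\end{document}
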